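\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[total harnesses]{On total harnesses with orthogonal polynomial martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J25, 60G44; Secondary 33C47, 47B36}
\keywords{polynomial regression, Markov processes, quadratic harnesses, total harnesses, orthogonal polynomials, positive kernels}

\begin{abstract}
A process is an $r$-harness if its $r$-th conditional moment, given the past and the future, is a polynomial of degree at most $r$ in the two nearest values. It is a total harness if this holds for all $r$. We prove that a Markov process with orthogonal polynomial martingales is a total harness if and only if it is an $r$-harness for $r=1,2,3$, and we express this in terms of its Jacobi matrices. No transition densities are needed. The third condition follows from the first two except in one algebraically described case. An example shows that in this case it cannot be omitted. We also construct $2$-harnesses that are not harnesses, and give a criterion by which a single conditional moment forces all the others to be polynomials. This answers questions of Szab\l owski.
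\end{abstract}

\maketitle

\section{Introduction}

Our problem can be stated in terms of measures alone. Let $\mu_t$ be probability measures on the line, and let $P_{s,t}$ be kernels that satisfy the Chapman--Kolmogorov equations and carry $\mu_s$ to $\mu_t$. For a given $r$ we ask whether for all $s<t<u$ there is a polynomial $Q$ of degree at most $r$ such that
\[
\iiint\big(\eta^r-Q(\xi,\zeta)\big)\phi(\xi,\zeta)\,\mu_s(d\xi)P_{s,t}(\xi,d\eta)P_{t,u}(\eta,d\zeta)=0
\]
for every bounded measurable $\phi$. For the corresponding Markov process $\mathbf X=(X_t)$ this means that
\begin{equation}\label{rh}
E(X_t^r\mid\mathcal F_{s,u})=Q(X_s,X_u),\qquad \mathcal F_{s,u}=\sigma(X_v:v\notin(s,u)).
\end{equation}
Following Szab\l owski \cite{Sz}, we then call $\mathbf X$ an \emph{$r$-harness}. A \emph{harness} has this property for $r=1$, a \emph{quadratic harness} for $r=1,2$, and a \emph{total harness} for all $r$.

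Theorem 4 of \cite{Sz} characterizes quadratic harnesses among the processes with orthogonal polynomial martingales (OPM) by five recurrences. It assumes that $P_{s,t}(\xi,\cdot)$ has a square integrable density with respect to $\mu_t$ (Condition 1 there). Higher orders are left open in \cite[Section 5]{Sz}, where it is observed that each new $r$ imposes $2r+1$ further equations on the same six sequences. We treat the following questions.

1. \emph{Which OPM processes are total harnesses?} Exactly those that are $r$-harnesses for $r=1,2,3$. All later equations are redundant, and Condition 1 is not needed.

2. \emph{Is every OPM quadratic harness total?} Yes if the term $X_sX_u$ occurs in the second conditional moment, but not in general.

3. \emph{Is every $2$-harness a harness?} No.

4. \emph{When does one order $r\ge2$ imply all the others?} We give a sufficient condition on the leading coefficients in \eqref{rh}.

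The closest earlier work concerns $r\le2$. Bryc, Matysiak and Weso\l owski \cite{BMW07} showed that the Jacobi matrix of a quadratic harness is affine in time and obeys a $q$-commutation equation. They also used this equation to verify the quadratic harness property without densities \cite{BMW07,BMW11}. For $r=1$, Condition 1 was removed in \cite{Sz14}. The possible forms of the conditional variance are described in \cite{BMW07,BWZ}. Lemma \ref{matrix} and Theorem \ref{main}(i) below are versions of this known material. As for higher orders, the total harnesses listed in \cite{Sz} are the Poisson process and the $q$-Wiener and $(\alpha,q)$-Ornstein--Uhlenbeck processes, with their classical cases. These examples rest on explicit conditional laws; see \cite{SzAW}.

Section \ref{opm} translates \eqref{rh} into matrix identities. Section \ref{harn} contains the results and Section \ref{open} some open questions. The longer proofs are in Section \ref{proofs}.

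\section{Orthogonal martingales and Jacobi matrices}\label{opm}

Throughout, an \emph{OPM process} is a real Markov process on an interval $I$ with the following properties. Each marginal $\mu_t$ has infinite support and all moments, and is determined by them. Hence polynomials are dense in $L^2(\mu_t)$; see \cite{Sim}. There are polynomials $p_n(\cdot\,;t)$ of degree $n$, with $p_0=1$, such that
\[
Ep_n(X_t;t)p_m(X_t;t)=\hat p_n(t)\delta_{n,m},\qquad
E(p_n(X_t;t)\mid\mathcal F_{\le s})=p_n(X_s;s)\quad(s<t).
\]
Finally, $\hat p_1$ is continuous and strictly increasing, as is also required for the harness formulas of \cite{Sz}. Density of polynomials and the Markov property give
\begin{equation}\label{rev}
E(p_n(X_s;s)\mid\mathcal F_{\ge t})=\frac{\hat p_n(s)}{\hat p_n(t)}\,p_n(X_t;t),\qquad s<t.
\end{equation}

For a finitely supported sequence $v=(v^{(n)})_{n\ge0}$ put $v_t=\sum v^{(n)}p_n(X_t;t)$. The Jacobi matrix $C_t$ is the tridiagonal matrix defined by $(C_tv)_t=X_tv_t$. For $Q=\sum q_{ij}\xi^i\zeta^j$ and banded matrices $a,b$ we write
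\[
Q(a,b)=\sum q_{ij}a^ib^j,\qquad L_r(a,b)=\{Q(a,b):\deg Q\le r\}.
\]

\begin{lemma}\label{matrix}
Let $s<t<u$ and let $f,Q$ be polynomials. Then $E(f(X_t)\mid\mathcal F_{s,u})=Q(X_s,X_u)$ iff $f(C_t)=Q(C_s,C_u)$.
\end{lemma}

\begin{proof}
Put $D=f(X_t)-Q(X_s,X_u)$. The martingale property gives
\[
E(Dv_u\mid\mathcal F_{\le s})=\big((f(C_t)-Q(C_s,C_u))v\big)_s .
\]
The map $v\mapsto v_s$ is injective, which proves necessity. Conversely, the matrix identity gives $E\,\phi(X_s)D\psi(X_u)=0$ for bounded $\phi$ and polynomial $\psi$. Since $D\in L^2$, this extends to $\psi\in L^2(\mu_u)$. The Markov property finishes the proof.
\end{proof}

Replacing $X_t$ by $p_1(X_t;t)$ and taking $\hat p_1$ as the new time, we obtain $EX_t=0$ and $EX_sX_t=\min(s,t)$. We call such a process \emph{normalized}. This operation does not affect the property of being an $r$-harness for all $r\le n$. For a normalized harness the covariance determines the coefficients in \eqref{rh} with $r=1$. So, by Lemma \ref{matrix}, a normalized OPM process is a harness iff
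\begin{equation}\label{pencil}
C_t=y+tx
\end{equation}
for fixed tridiagonal matrices $x,y$. With $w=xy-yx$ we then have
\begin{equation}\label{incr}
E\big((X_t-X_s)^2v_t\mid\mathcal F_{\le s}\big)=\big(((t-s)w+(t-s)^2x^2)v\big)_s .
\end{equation}
As $E(X_t-X_s)^2=t-s$, it follows that $w\neq0$. In particular $1,x,y$ are linearly independent. Let $F_n$ be the span of all products of at most $n$ factors $x,y$.

\begin{lemma}\label{rank}
For a normalized OPM harness and $n\ge1$ the following are equivalent.

(a) It is an $r$-harness for all $r\le n$.

(b) $L_r(C_s,C_u)=F_r$ for all $r\le n$ and $s<u$.

(c) For each $r\le n$ there are $a,b\in F_1$ with $L_r(a,b)=F_r$.
\end{lemma}

\begin{proof}
Under (a), Lemma \ref{matrix} gives $L_r(C_t,C_u)\subset L_r(C_s,C_u)$ for $s<t<u$. By induction on $r$, $C_{t_1}\cdots C_{t_r}\in L_r(C_s,C_u)$ whenever $s<t_1<\dots<t_r<u$. By \eqref{pencil}, these products span all words of length $r$. This gives (b). Clearly (b) implies (a) and (c).

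Assume (c). The space $L_r(a,b)$ does not change when $a,b$ are rescaled or shifted by constants, and its dimension is maximal outside a proper algebraic set. Thus $L_r(C_s,C_u)=F_r$ for a dense set of pairs $s<u$. It remains to show that $\dim L_r(C_s,C_u)$ does not decrease when $[s,u]$ grows.

By Lemma \ref{matrix}, $Q(C_s,C_u)=0$ iff $Q(X_s,X_u)=0$ a.s. Let $s<t<u$. Conditioning on $\mathcal F_{\le t}$ turns an identity $\sum c_{ij}X_s^ip_j(X_u;u)=0$ into $\sum c_{ij}X_s^ip_j(X_t;t)=0$. So $(s,t)$ has at least as many independent identities of degree $\le r$ as $(s,u)$. By \eqref{rev} the same holds for $(t,u)$.
\end{proof}

\section{Harnesses of higher order}\label{harn}

\subsection{Total harnesses}
Let $G=\bigoplus_nG_n$, $G_n=F_n/F_{n-1}$, be the associated graded algebra. Let $W=G_1$ be the plane with basis $x,y$.

\begin{definition}
A \emph{quadratic relation} is a tensor $\sum v_i\otimes v_i'\in W\otimes W$ such that $\sum v_iv_i'=0$ in $G$. A tensor is a \emph{square} if it equals $\lambda\,v\otimes v$ for some $\lambda\in\mathbb R$ and $v\in W$.
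\end{definition}

\begin{theorem}\label{main}
Let $\mathbf X$ be a normalized OPM process.

(i) $\mathbf X$ is a quadratic harness iff \eqref{pencil} holds and there is a nonzero quadratic relation, that is, $\dim F_2\le6$.

(ii) The following are equivalent:
\begin{itemize}
\item[(a)] $\mathbf X$ is a total harness;
\item[(b)] $\mathbf X$ is an $r$-harness for $r=1,2,3$;
\item[(c)] \eqref{pencil} holds, $\dim F_2\le6$ and $\dim F_3\le10$.
\end{itemize}

(iii) If \eqref{pencil} holds and some quadratic relation is not a square, then $\mathbf X$ is a total harness. In particular, a quadratic harness is total if, for one triple $s<t<u$, \eqref{rh} holds for $r=2$ with a nonzero coefficient of $X_sX_u$.
\end{theorem}

The proof is in Section \ref{proofs}. Part (iii) is algebraic. Part (ii) also uses the positivity of the transition probabilities.

\begin{remark}
A quadratic relation is an identity between five-diagonal matrices. Its diagonals give five recurrences for the six sequences of entries of $x$ and $y$, as in \cite{BMW07,Sz}. If all quadratic relations are squares, the last condition in (c) asks for one more identity, of degree three. This means seven more recurrences, and no others are ever needed.
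\end{remark}

Consider a quadratic harness on $(0,\infty)$ with the five parameters $\eta,\theta,\sigma,\tau,q$ of \cite{BMW07}. If it has infinite supports, all moments and martingale polynomials, then by \cite[Theorem 2.3]{BMW07}
\[
xy-qyx=1+\tau x^2+\sigma y^2+\theta x+\eta y .
\]
The quadratic part is a square only for $q=-1$, $\sigma\tau=1$. Hence:

\begin{corollary}
Every OPM quadratic harness of this five-parameter family with $(q,\sigma\tau)\ne(-1,1)$ is a total harness.
\end{corollary}

\subsection{Examples}
Let $g$ be positive, continuous and nonincreasing on $I=[1,2]$, and put $\rho_{s,t}=\sqrt{g(t)/g(s)}$. We define a Markov process on $\{\pm\sqrt n:n=0,1,\dots\}$. The variable $X_1$ is symmetric, and $X_1^2$ is Poisson with mean $1$. Given $X_s=\xi$, the increment $X_t^2-\xi^2$ is Poisson with mean $t-s$. Given also $X_t^2\neq0$, each of its two square roots $\zeta$ is chosen with probability $\frac12(1+\rho_{s,t}\,\xi/\zeta)$. For constant $g$ this rule for the signs is that of the parabolic Az\'ema martingale \cite{Em}.

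\begin{theorem}\label{ex}
This is an OPM process, and it satisfies Condition 1 of \cite{Sz}. The set of $r$ for which it is an $r$-harness consists of

(i) all $r$, if $g$ is constant;

(ii) $r=1$ and all even $r$, if $g$ is affine and not constant;

(iii) all even $r$, if $g$ is not affine.
\end{theorem}

The proof is in Section \ref{proofs}. By (ii), the third order cannot be omitted from Theorem \ref{main}(ii). Case (iii) gives a $2$-harness that is not a harness. More generally, for each odd $r$ it gives an $(r+1)$-harness that is not an $r$-harness. Such examples were asked for in \cite[Section 5]{Sz}.

\subsection{One conditional moment}
In the next result the process need not be normalized, and it is not assumed to be a harness.

\begin{theorem}\label{one}
Let $r\ge2$ and let $\mathbf X$ be an OPM $r$-harness. Suppose that for all $s<u$:

(i) no nonzero polynomial in $(X_s,X_u)$ vanishes a.s.;

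(ii) the coefficients of $X_s^kX_u^{r-k}$, $0<k<r$, in \eqref{rh} are linearly independent functions of $t\in(s,u)$.

Then $\mathbf X$ is a total harness.
\end{theorem}

The proof is in Section \ref{proofs}. The processes of Theorem \ref{ex} satisfy (i), so (ii) cannot be omitted for even $r$.

\section{Open problems and remarks}\label{open}

Theorem \ref{main} decides whether a given process is total. It does not say which Jacobi matrices come from a process. It would be interesting to list the total harnesses all of whose quadratic relations are squares. Theorem \ref{ex}(i) gives one.

We have not determined which sets of integers can occur as the set of orders $r$ for which an OPM process is an $r$-harness. In particular, we do not know whether one odd order $r\ge3$ implies all the others without the hypotheses of Theorem \ref{one}.

\section{Proofs}\label{proofs}

\subsection{Relations that imply the total harness property}
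Let $x,y$ be any basis of $W$ with $x^2=0$ in $G$. Then $G_3$ is spanned by $y^3,y^2x,xy^2,xyx$ and $yxy$. A linear dependence among these five words has the form
\begin{equation}\label{cubic}
\sum v_i\,y\,v_i'+\nu\,yxy=0\ \text{ in }G,\qquad \Theta:=\sum v_i\otimes v_i'\in W\otimes W .
\end{equation}

\begin{lemma}\label{span}
A normalized OPM harness is total in each of these cases:

(i) some quadratic relation is not a square;

(ii) $x^2=0$ in $G$, and \eqref{cubic} holds with $\Theta$ not a square.
\end{lemma}

\begin{proof}
We find $b\in W\setminus\{0\}$ for which all components $M_k$ of the graded left module $G/Gb$ have dimension at most one. (Compare the point modules of \cite{ATV}.) This suffices. Indeed, as long as $M_k\ne0$, let $m_k$ span it, and define a nonzero $\pi_k\in W^*$ by $vm_{k-1}=\pi_k(v)m_k$. Given $r$, choose $a$ outside the kernels of these $\pi_k$, $k\le r$. Then $G_k=\mathbb Ra^k+G_{k-1}b$ for $k\le r$. Hence $L_r(a,b)=F_r$, and Lemma \ref{rank} applies.

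Note that $\ker\pi_1=\mathbb Rb$, and that if one $M_k$ vanishes, so do all later ones.

(i) Applied to $m_{k-1}$, the relation shows that $\sum\pi_k(v_i')v_i$ annihilates $m_k$. If this vector is nonzero, then $\dim M_{k+1}\le1$. For a relation of rank two it is always nonzero. For a relation $v\otimes v'$ with $v,v'$ independent, take $b=v$. Then inductively $\pi_k(v)=0$, and so $\pi_k(v')\ne0$.

(ii) Let $k$ be odd and $\pi_k(x)\neq0$. Then $xm_k=0$, so $m_{k+1}=ym_k$ spans $M_{k+1}$. Applied to $m_{k-1}$, \eqref{cubic} shows that $\sum\pi_k(v_i')v_i$ annihilates $m_{k+1}$.

If $\Theta$ has rank two, then $\dim M_{k+2}\le1$, and $\pi_{k+2}$ is the image of $\pi_k$ under a fixed bijection of the projective line. Avoiding countably many directions for $b$, we keep $\pi_k(x)\neq0$ for all odd $k$.

Let $\Theta=v\otimes v'$ with $v,v'$ independent. If $v\notin\mathbb Rx$, take $b=v$. For odd $k$ we then have $\pi_k(v)=0$, so $\pi_k(x)\pi_k(v')\ne0$ and the induction continues. If $v\in\mathbb Rx$, argue symmetrically with the right module $G/v'G$.
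\end{proof}

\subsection{Positivity of the commutator}\label{setup}
Suppose now that $\mathbf X$ is a normalized harness which has a nonzero quadratic relation, and that all its quadratic relations are squares. They then form a line $\mathbb R\,v\otimes v$.

Fix an interior time $s$, and write $\mu=\mu_s$ and $S=\operatorname{supp}\mu$. Identify sequences with polynomials by means of the basis $p_n(\cdot\,;s)$. From now on $y$ denotes $C_s$, the operator of multiplication by the variable. Its square is not tridiagonal, so $v\notin\mathbb Ry$. Adding a multiple of $y$ to $x$, we may thus assume $x^2=k_1x+k_2y+k_3$. Commuting with $x$ gives $k_2w=0$. After adding a constant to $x$ we get
\begin{equation}\label{sq}
x^2=c\in\mathbb R,\qquad\text{and hence}\qquad xw=-wx .
\end{equation}
These changes do not affect $w$ or $F_n$.

A banded operator $T$ on polynomials has a banded adjoint $T^*$ with respect to $\mu$. For $D=\sum d_{ij}\xi^i\zeta^j$ put $D\#T=\sum d_{ij}y^iTy^j$. For example, $w=(\zeta-\xi)\#x$. We call $T$ \emph{positive} if there is a positive measure $\Lambda_T$ on $\mathbb R^2$, with all moments, such that
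\begin{equation}\label{pos}
\int\phi(\xi)f(\zeta)\,d\Lambda_T=\int\phi\,Tf\,d\mu,\qquad
\int f(\xi)\phi(\zeta)\,d\Lambda_T=\int\phi\,T^*f\,d\mu
\end{equation}
for all polynomials $f$ and bounded Borel $\phi$. Disintegrate
\[
\Lambda_T=\mu(d\xi)T(\xi,d\zeta)=\mu(d\zeta)T^*(\zeta,d\xi).
\]
These kernels extend $T$ and $T^*$ to Borel functions of polynomial growth, defined $\mu$-a.e.

\begin{lemma}\label{posl}
(i) $w$ is positive.

(ii) If $T_1,T_2$ are positive and $D\ge0$, then $T_1^*$, $D\#T_1$ and $T_1T_2$ are positive. The kernel of $T_1T_2$ is the composition of the kernels. If $T_1,T_2\neq0$, then $T_1T_2\ne0$.

(iii) For positive $T_i$, we have $\sum D_i\#T_i=0$ iff $\sum D_i\Lambda_{T_i}=0$.

(iv) $w$ has infinite rank.

(v) $\Lambda_w$ is not carried by a line.
\end{lemma}

\begin{proof}
(i) Weight the law of $(X_s,X_t)$ by $Y_t=(X_t-X_s)^2/(t-s)$ and let $t\downarrow s$. By \eqref{pencil}, the coefficients of $p_n(\cdot\,;t)$ and the moments of $\mu_t$ are continuous in $t$. By \eqref{incr}, the polynomial representing $E(Y_tf(X_t)\mid X_s)$ tends to $wf$. By \eqref{rev}, $E(Y_tf(X_s)\mid X_t)$ is also a polynomial of bounded degree. Testing against monomials shows that it tends to $w^*f$. All moments of the weighted laws converge, so these laws have a weak limit point, and it satisfies \eqref{pos}.

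(ii) Use, respectively, the reflected measure, $D\Lambda_{T_1}$, and $\int T_1^*(\eta,d\xi)T_2(\eta,d\zeta)\mu(d\eta)$. The last one has mass $\int(T_1^*1)(T_21)\,d\mu$. If $T_1,T_2\ne0$, both factors are nonzero polynomials that are nonnegative on the infinite set $S$. So the mass is positive.

(iii) We argue as in \cite{Pet}. If the operator vanishes, then $\Sigma=\sum D_i\Lambda_{T_i}$ annihilates $\phi(\xi)f(\zeta)$ for bounded $\phi$ and polynomial $f$. We have $|\Sigma|\le\sum(1+D_i^2)\Lambda_{T_i}$, and the second marginal of this measure is a polynomial times $\mu$. Approximation in $L^2(\mu)$ therefore lets us take for $f$ any bounded function. Hence $\Sigma=0$. The converse follows by taking moments.

(iv) A banded matrix of finite rank has finitely many nonzero entries. If $w$ is such, then $wf(\xi)=\int K(\xi,\zeta)f(\zeta)\mu(d\zeta)$ for a polynomial $K\ne0$. Apply (iii) to $w$ and to the positive operator $f\mapsto\int f\,d\mu$. It gives $K\geq0$ on $S^2$, so
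\[
\operatorname{tr}w^3=\int K(\xi,\eta)K(\eta,\zeta)K(\zeta,\xi)\,d\mu^{\otimes3}>0 .
\]
But by \eqref{sq}, $w^3=x(w^2y)-(w^2y)x$, which has trace zero.

(v) Suppose $(k_1\xi+k_2\zeta+k_3)\#w=0$ with $(k_1,k_2)\ne0$. Then $k_1yx+k_2xy+k_3x$ commutes with $y$, so it is a polynomial in $y$, of degree at most two. This gives a quadratic relation that is not a multiple of $x\otimes x$.
\end{proof}

In the next two lemmas we assume in addition that
\begin{equation}\label{bad}
\text{$\Theta$ is a square in every identity of the form \eqref{cubic}.}
\end{equation}
Their proofs no longer refer to the process. Our assumptions on the operators, and Lemma \ref{posl}, are preserved when $y$ is translated or $x$ is multiplied by a positive number. They are also preserved when $x$ is replaced by $-x^*$, which replaces $w$ by $w^*$.

Let $\theta_n$, $n\geq1$, be the coefficient of $\zeta^n$ in $x(\zeta^{n-1})$. By \eqref{sq}, $\theta_n\theta_{n+1}=0$.

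\subsection{The first excluded relation}

\begin{lemma}\label{first}
Under \eqref{bad}, $\lambda\,xyx+\nu\,yxy\in F_2$ implies $\lambda=\nu=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Suppose $\nu\neq0$. Leading coefficients give $\lambda\theta_n\theta_{n+2}+\nu\theta_{n+1}=0$, so $\theta_n=0$ for $n\ge2$. The same holds for $x^*$. Hence $xp_n=d_np_n$ for $n\ge2$. Apply the relation to $\zeta^n$, $n\ge2$, and compare the coefficients of $\zeta^{n+2}$. This shows that $d_{n+1}$ does not depend on $n$. Then $w$ has finite rank, contrary to Lemma \ref{posl}(iv).

It remains to exclude
\[
xyx=k_0y^2+k_1xy+k_2yx+k_3y+k_4x+k_5 .
\]
Multiplication by $x$ on the left gives $k_0xy^2\in F_2$, so $k_0=0$ by \eqref{bad}. Multiplication by $x$ on either side now gives a quadratic relation in $xy$ and $yx$, which must be zero. Thus $k_1^2=k_2^2=c$ and $k_3=-k_1k_2$, that is,
\[
(x-k_2)y(x-k_1)=k_4x+k_5 .
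\]
Multiplying by $x+k_1$ on the right, or by $x+k_2$ on the left, we find $k_5=-k_1k_4=-k_2k_4$.

If $k_1\ne k_2$, then $k_4=k_5=0$ and $k_2=-k_1\ne0$. It follows that $wx=k_1w$. By \eqref{sq}, $k_1w^2=wxw=-k_1w^2$, contrary to Lemma \ref{posl}(ii).

So $k_1=k_2$. Put $P=x-k_1$, $\epsilon=-2k_1$ and $\ell=k_4-\epsilon y$. We regard $\ell$ also as a function. Then $P^2=\epsilon P$, $PyP=k_4P$ and $w=Py-yP$. Hence $(w-\ell)P=0=P(w+\ell)$, and therefore
\begin{equation}\label{cube}
(w-\ell)\,w\,(w+\ell)=0 .
\end{equation}
Since $w^3\neq0$, we have $\ell\ne0$. Replacing $x$ by $-x^*$ changes the sign of $\ell$. So we may assume that $S\cap\{\ell>0\}$ is infinite.

\emph{Step 2: eigenfunctions.} Let $e=w(w+\ell)\mathbf 1_{\{\ell>0\}}$, so that $e\ge w(\ell^+)\ge0$. By \eqref{cube} and Lemma \ref{posl}(iii), $we=\ell e$. In particular $\ell e\ge0$. For every nonzero polynomial $f$, the polynomial $w^*(f^2)$ is nonnegative on $S$, and it is nonzero because its integral is $\int f^2\,w1\,d\mu$. So
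\begin{equation}\label{thick}
\int f^2e\,d\mu\ge\int\ell^+\,w^*(f^2)\,d\mu>0 .
\end{equation}

Each $g$ in the range of $P^*$ satisfies $w^*g=-\ell g$. By Lemma \ref{posl}(iv) this range has infinite dimension. We choose $g\ne0$ and $\tilde g$ in it, and a polynomial $h$, as follows.
\begin{itemize}
\item If $\epsilon=0$, take any $g\neq0$, and put $h=yg$, $\tilde g=P^*y^2g/k_4$.
\item If $\epsilon\ne0$, take $g$ divisible by $\ell$, and put $h=g/\ell$, $\tilde g=P^*h/\epsilon$.
\end{itemize}
We have $w^*=yP^*-P^*y$, which in the second case equals $(P^*\ell-\ell P^*)/\epsilon$. In both cases this gives $w^*h=\ell(h-\tilde g)$. Thus the vector functions $\Phi_0=(g,h)$ and $\Phi_1=(-g,h-\tilde g)$ satisfy
\[
w^*\Phi_0=\ell\Phi_1,\qquad w^*\Phi_1=\ell\Phi_0 .
\]

\emph{Step 3: equality in the triangle inequality.} This step follows the usual Perron--Frobenius argument. With the Euclidean norm,
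\[
\int\ell e|\Phi_1|\,d\mu=\int e|w^*\Phi_0|\,d\mu\le\int e\,w^*|\Phi_0|\,d\mu=\int\ell e|\Phi_0|\,d\mu .
\]
Exchanging $\Phi_0$ and $\Phi_1$, we see that equality holds. So for a.e.\ $\zeta$ with $e(\zeta)>0$, the values of $\Phi_0$ lie on one ray, $w^*(\zeta,\cdot)$-a.e. The function $h/g$ is injective on $\{g\ne0\}$. Hence $g(\xi)^2w^*(\zeta,d\xi)$ is carried by one point.

Put $a=w^*(g^2)\neq0$ and $b=w^*(yg^2)$. The polynomial $a\,w^*(y^2g^2)-b^2$ vanishes a.e.\ on $\{e>0\}$, so it is zero by \eqref{thick}. Consequently
\[
\int g(\xi)^2\big(a(\zeta)\xi-b(\zeta)\big)^2d\Lambda_w=0 .
\]
Thus $g(y)\big(yw\,a(y)-w\,b(y)\big)=0$. Cancel $g$ and take adjoints to get $a\,w^*y=b\,w^*$. Then $(b/a)^nw^*1=w^*(\zeta^n)$ is a polynomial of degree at most $n+2$ for all $n$. So $b/a$ is a polynomial of degree at most one, and $\Lambda_w$ is carried by the line $\xi=(b/a)(\zeta)$. This contradicts Lemma \ref{posl}(v).
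\end{proof}

\subsection{The second excluded relation}

\begin{lemma}\label{second}
Under \eqref{bad}, $zyz+\nu\,yxy\notin F_2$ for all $\nu,\kappa\in\mathbb R$, where $z=y+\kappa x$.
\end{lemma}

\begin{proof}
\emph{Step 1: $z$ is a root of a cubic.} Suppose the contrary. Since $zxz=yxy$ in $G$, we have $z^3+\nu'zxz\in F_2$ for some $\nu'$. With $\tau_j=1+\kappa\theta_j$, leading coefficients give
\begin{equation}\label{top}
\tau_{j-1}(\tau_j+\nu'\theta_j)\tau_{j+1}=0,\qquad j\ge2 .
\end{equation}
One of $\theta_3,\theta_4$ vanishes, so $\tau_j=0$ for some $j\ge2$. Then $\kappa\theta_j=-1$ and $\tau_{j\pm1}=1$. Hence $\kappa\neq0$ and $\nu'=0$.

We can now write $\chi(z)=j_1xz+j_2zx+j_3x$ with $\chi$ a monic cubic. Commuting with $z$ gives \eqref{cubic} with $\Theta=j_1x\otimes z-j_2z\otimes x$. By \eqref{bad}, $j_1=j_2=0$, and then $j_3w=0$. Using the symmetries noted after \eqref{bad}, we may assume
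\[
z=y-x,\qquad \chi(z)=z^3+k_1z+k_0=0 .
\]
Expanding this with $x^2=c$, we get
\[
xyx=(\xi^2+\xi\zeta+\zeta^2+c+k_1)\#x-y^3-(2c+k_1)y-k_0 .
\]
Let $\equiv$ denote equality up to a polynomial in $y$. Multiplication by $x$ on the left gives
\[
xy^2x\equiv\big((c-\xi\zeta)(\xi+\zeta)+k_0\big)\#x .
\]
Since $w^2=xyxy+yxyx-xy^2x-cy^2$, it follows that
\begin{equation}\label{w2}
w^2\equiv H(\xi+\zeta)\#x,\qquad H(t)=t^3+k_1t-k_0=-\chi(-t).
\end{equation}
For a real root $\omega$ of $\chi$ put $U_\omega(\zeta)=\zeta^2+\omega\zeta$ and
\[
\Pi_\omega=z^2+\omega z+\omega^2+k_1=-(\xi+\zeta+\omega)\#x+U_\omega(y)+c+\omega^2+k_1 .
\]
Then
\begin{equation}\label{Pi}
(y-x-\omega)\Pi_\omega=0,\qquad \Pi_\omega^2=\chi'(\omega)\Pi_\omega .
\end{equation}

\emph{Step 2: $S$ is bounded.} Suppose not. The coefficient of $\zeta^{k+2}$ in $w(\zeta^k)$ is $m_k=\theta_{k+2}-\theta_{k+1}$. For a polynomial $f$ and $\xi\in S\setminus\{0\}$ we have $\xi^{-2}\,w\big(f(\cdot/\xi)^2\big)(\xi)\ge0$. Letting $|\xi|\to\infty$ shows that the matrix $(m_{i+j})$ is positive semidefinite.

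By \eqref{top}, $\theta_j\in\{0,1\}$ for $j\ge2$, and no three consecutive $\theta_j$ vanish. So $m_2,m_4,m_6\ge0$ give $\theta_3=\theta_5=\theta_7=0$, and then $\theta_4=\theta_6=1$. Hence $m_2+2m_3+m_4=0$. Semidefiniteness now forces $m_1+m_2=0$, so $\theta_2=1$ and $\theta_1=0$.

Thus $z1$ has degree one and $z^21$ has degree at most one. The minimal polynomial of $z$ on the vector $1$ is a real quadratic factor of $\chi$. So $\Pi_\omega1=0$ for a real root $\omega$. The polynomial
\[
e=\big((\xi+\zeta+\omega)^2\#w\big)1=\big(U_\omega(y)\Pi_\omega-\Pi_\omega U_\omega(y)\big)1=-\Pi_\omega U_\omega
\]
is nonnegative on $S$, and it is nonzero by Lemma \ref{posl}(v). By \eqref{Pi}, $ze=\omega e$. Therefore
\[
0\le we=(\omega-z)xe=\big(c-(y-\omega)^2\big)e\quad\text{on }S,
\]
which is impossible for unbounded $S$.

\emph{Step 3: an order on $S$.} As $S$ is compact, $w$ extends to a positive operator on $C(S)$. So $w(\xi,\cdot)$ is defined for every $\xi\in S$ and is weakly continuous in $\xi$. By \eqref{w2},
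\begin{equation}\label{ker}
(\zeta-\xi)\,w^2(\xi,d\zeta)=H(\xi+\zeta)\,w(\xi,d\zeta).
\end{equation}
By induction it follows that
\begin{equation}\label{ac}
w^n(\xi,\cdot)\ll w(\xi,\cdot)+\delta_\xi,\qquad n\geq1 .
\end{equation}
Write $\xi\preceq\zeta$ if $\zeta=\xi$ or $\zeta\in\operatorname{supp}w(\xi,\cdot)$. This is a Borel relation. If $\eta\in\operatorname{supp}w(\xi,\cdot)$, weak continuity gives $\operatorname{supp}w(\eta,\cdot)\subset\operatorname{supp}w^2(\xi,\cdot)$. So $\preceq$ is transitive by \eqref{ac}. Also, by \eqref{ker},
\begin{equation}\label{sign}
\xi\preceq\zeta\quad\Longrightarrow\quad(\zeta-\xi)H(\xi+\zeta)\ge0 .
\end{equation}
Let $\iota_\omega(\xi)=-\omega-\xi$. If $\xi\preceq\eta\preceq\xi'$ and $\eta$ is not in the closed segment $[\xi,\xi']$ joining $\xi$ and $\xi'$, then \eqref{sign} gives $H(\xi+\eta)H(\xi'+\eta)\le0$. Hence
\begin{equation}\label{between}
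\xi\preceq\eta\preceq\xi'\ \Longrightarrow\ \eta\in[\xi,\xi']\ \text{ or }\ \iota_\omega\eta\in[\xi,\xi']\text{ for a real root }\omega .
\end{equation}
A \emph{class} is an equivalence class of the relation $\xi\preceq\zeta\preceq\xi$. By \eqref{sign}, two distinct points of a class are exchanged by some $\iota_\omega$. So classes are finite, and only finitely many have more than two points.

\emph{Step 4: the classes.} Let $O$ be the set of points $-\omega/2$, where $\omega$ runs over the real roots. The polynomial $\Delta=(\zeta-\xi)^2+H(\xi+\zeta)^2$ vanishes only when $\xi=\zeta\in O$. By \eqref{w2}, $\Delta\#x$ is given by a bounded signed kernel carried by $\{\xi\preceq\zeta\}$. Let $x(\xi,d\zeta)$ be this kernel divided by $\Delta$, where $\Delta\ne0$.

The formula
\[
x\phi(\xi)=\phi(\xi)\,x1(\xi)+\int\frac{\phi(\zeta)-\phi(\xi)}{\zeta-\xi}\,w(\xi,d\zeta)
\]
holds for polynomials, with the quotient read as $\phi'(\xi)$ on the diagonal. It extends $x$ continuously to a map $C^1\to C(S)$. Approximating $\phi/\Delta(\xi,\cdot)$ by polynomials in $C^1$, we get $x\phi(\xi)=\int\phi(\zeta)\,x(\xi,d\zeta)$ whenever $\xi\notin O$ or $\operatorname{supp}\phi\cap O=\emptyset$. We obtain kernels $\Pi_\omega(\xi,d\zeta)$ as well, with
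\begin{equation}\label{off}
\Pi_\omega(\xi,d\zeta)=\frac{U_\omega(\xi)-U_\omega(\zeta)}{(\zeta-\xi)^2}\,w(\xi,d\zeta)\quad\text{on }\zeta\ne\xi .
\end{equation}
For $\xi\notin O$ the measure $x(\xi,\cdot)$ is finite. So $x^2=c$ and \eqref{Pi}, evaluated at such $\xi$, extend from polynomials to $C^1$. They therefore hold as identities between composed kernels, on compact sets disjoint from $O$.

Let $T$ be a class disjoint from $O$. In a composition from one point of $T$ to another, only intermediate points in $T$ contribute. So the matrices $(x(\xi,\{\zeta\}))$ and $(\Pi_\omega(\xi,\{\zeta\}))$, indexed by $\xi,\zeta\in T$, satisfy $x^2=c$ and \eqref{Pi}.
\begin{itemize}
\item If $T=\{\xi\}$, this gives $\chi(\xi-d)=0$ with $d^2=c$.
\item If $T=\{\xi,\iota_\omega\xi\}$, the matrix of $\Pi_\omega$ is diagonal by \eqref{off}. If its entry at $\xi$ is nonzero, then $\xi-\omega$ is an eigenvalue of the matrix of $x$, so $(\xi-\omega)^2=c$.
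\end{itemize}
Hence there is a finite set $E_0$ such that each $\xi\in S\setminus E_0$ has a two-point class $\{\xi,\iota_\omega\xi\}$ and satisfies $\Pi_\omega(\xi,\{\xi\})=0$. We call this $\omega$ the \emph{type} of $\xi$.

Let $E$ be a finite set containing $E_0$, $O$, the real roots, and the images of these three sets under each $\iota_\omega$. Add points to $E$ so that each component $J$ of $\mathbb R\setminus E$ meeting $S$ is shorter than the distance between any two distinct real roots. A \emph{cell} is the set of points of $S\cap J$ of one type. The cells form a finite Borel partition of $S\setminus E$.

\emph{Step 5: two jumps inside one cell are impossible.} Fix a cell $B$, with its $J$ and $\omega$, and write $\iota,U,\Pi$ for $\iota_\omega,U_\omega,\Pi_\omega$. We prove that
\begin{equation}\label{two}
\int_{B\setminus\{\xi\}}w(\xi,d\eta)\,w(\eta,B\setminus\{\eta\})=0,\qquad\xi\in B .
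\end{equation}

First let $\xi\preceq\eta\preceq\xi'$ with $\xi,\xi'\in B$. We claim that $\eta$ has type $\omega$ and that its class meets $B$. Suppose that $\eta\notin J\cup\iota J$. Apply \eqref{between} to $\xi,\xi'$ and to $\iota\xi,\iota\xi'$. It gives roots $\omega',\omega''\neq\omega$ such that $\iota_{\omega'}\eta$ and $\iota\iota_{\omega''}\eta$ lie in $J$. Their midpoint is $(\omega''-\omega'-\omega)/2$. It equals $-\omega/2$ if $\omega'=\omega''$. Otherwise it equals $\omega''$, because the three roots sum to zero. Both points are in $E$, a contradiction. So $\eta$, and likewise its whole class, lies in $J\cup\iota J$. This set avoids $E_0\cup O$, so the class has one point in $J$ and one in $\iota J$. Their sum differs from $-\omega$ by less than the length of $J$, so the type is $\omega$. This proves the claim.

Next, $J$ avoids $O$. So by \eqref{sign} there is $\varepsilon=\pm1$ such that $\varepsilon U(\xi)<\varepsilon U(\xi')$ for all distinct $\xi\preceq\xi'$ in $J$. As $U\circ\iota=U$, the function $\varepsilon U$ is nondecreasing along $\preceq$ on the classes that meet $B$. We may assume that $B$ contains distinct points $\xi\preceq\xi'$, since otherwise \eqref{two} is clear. Applied to $\xi\preceq\iota\xi'$, \eqref{sign} reads
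\[
\big(U(\xi')-U(\xi)\big)\,\frac{H(-\omega+\xi-\xi')}{\xi-\xi'}\ge0 .
\]
If $H'(-\omega)=\chi'(\omega)$ is nonzero, the quotient has its sign, because $J$ is short. Thus $\varepsilon\chi'(\omega)\ge0$.

Now let $\xi\in B$ and let $K\subset B$ be compact. By \eqref{Pi},
\[
\chi'(\omega)\Pi(\xi,K)=\int\Pi(\xi,d\eta)\,\Pi(\eta,K).
\]
Only points $\eta$ covered by the claim contribute, and at these points $\Pi$ has no diagonal mass. By \eqref{off}, both $-\varepsilon\Pi(\xi,d\eta)$ and $-\varepsilon\Pi(\eta,K)$ are nonnegative there. So the right side is nonnegative, while the left side is nonpositive. Both therefore vanish. Since $U$ is injective on $J$, \eqref{off} and inner regularity give \eqref{two}.

\emph{Step 6: conclusion.} Let $N$ be the number of cells and $a$ a nonzero polynomial vanishing on $E$. Consider the positive operator $A=\big(a(\xi)H(\xi+\zeta)\big)^2\#w$. By \eqref{ker} its kernel has no diagonal mass, so it leads from each class to strictly later ones. Along almost every path of $2N+1$ steps, the first $2N+1$ points are therefore distinct and lie outside $E$. Three of them lie in one cell. By \eqref{two} and \eqref{ac}, such paths have measure zero. So $A^{2N+1}=0$, and $A=0$ by Lemma \ref{posl}(ii).

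Cancelling $a(y)^2$, we see that $\Lambda_w$ is carried by the lines $\xi+\zeta=-\omega$. By \eqref{ker}, $\Lambda_{w^2}$ is then carried by the diagonal. Put $w_\omega=\prod_{\omega'\ne\omega}(\xi+\zeta+\omega')^2\#w$, where the product is over the distinct real roots. For $\omega\neq\omega'$, the measure of $w_\omega w_{\omega'}$ is carried by the line $\zeta-\xi=\omega-\omega'$ and is absolutely continuous with respect to $\Lambda_{w^2}$. So it is zero. By Lemma \ref{posl}(ii), at most one $w_\omega$ is nonzero. This contradicts Lemma \ref{posl}(v).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Necessity follows from Lemma \ref{rank}, since $\dim L_2\le6$. Conversely, a nonzero quadratic relation has a nonzero coefficient of $b\otimes a$ in a generic basis $a,b$ of $W$. Then $L_2(a,b)=F_2$, and Lemma \ref{rank} applies.

(iii) The first statement is Lemma \ref{span}(i). If $X_sX_u$ has a nonzero coefficient, the quadratic relation given by $C_t^2=Q(C_s,C_u)$ is not a symmetric tensor. So it is not a square.

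(ii) Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{rank}. Assume (c). By (iii) we may suppose that all quadratic relations are squares. We are then in the setting of Subsection \ref{setup}, and $\dim F_2=6$. Hence $\dim G_3\le4$, so \eqref{cubic} holds with $(\Theta,\nu)\neq0$.

Suppose that \eqref{bad} holds. If $\Theta$ is a multiple of $x\otimes x$, possibly zero, we contradict Lemma \ref{first}. Otherwise $\Theta$ is a nonzero multiple of $z\otimes z$ with $z=y+\kappa x$, and we contradict Lemma \ref{second}. So \eqref{bad} fails, and $\mathbf X$ is total by Lemma \ref{span}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $(T_t)$ be the Poisson semigroup. By construction,
\[
E\big(f(X_t^2)+X_th(X_t^2)\mid X_s=\xi\big)=T_{t-s}f(\xi^2)+\rho_{s,t}\,\xi\,T_{t-s}h(\xi^2).
\]
This gives the Chapman--Kolmogorov equations. It also shows that $X_t$ is symmetric and that $X_t^2$ is Poisson with mean $t$. In particular the marginals are determined by their moments.

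The monic Charlier polynomials $c_k(\cdot\,;t)$ are orthogonal for this Poisson law and satisfy $T_{t-s}c_k(\cdot\,;t)=c_k(\cdot\,;s)$. Also, $EX_t^2f(X_t^2-1)=tEf(X_t^2)$. Hence
\[
p_{2k}(\xi;t)=c_k(\xi^2;t),\qquad p_{2k+1}(\xi;t)=\xi\,c_k(\xi^2-1;t)/\sqrt{g(t)}
\]
are orthogonal polynomial martingales, with $\hat p_1(t)=t/g(t)$. For $\xi^2=i\le j=\zeta^2$, the transition density with respect to $\mu_t$ is at most $2e^s\,j!\,(t-s)^{j-i}/((j-i)!\,t^j)$. This is bounded in $j$, so Condition 1 holds.

Fix $s<t<u$. Put $b=(t-s)/(u-s)$, $\rho_1=\rho_{s,t}$, $\rho_2=\rho_{t,u}$ and $\rho=\rho_1\rho_2$. Condition on $X_s=\xi$ and $X_u=\zeta\ne0$; for $\zeta=0$ we have $\xi=X_t=0$. Given $X_t^2=N>0$, the value $\eta=\pm\sqrt N$ carries the sign weight $\frac14(1+\rho_1\xi/\eta)(1+\rho_2\eta/\zeta)$. These two weights have sum $\frac12(1+\rho\xi/\zeta)$ and first moment $\frac12(\rho_1\xi+\rho_2N/\zeta)$. Both expressions remain valid for $N=0$.

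The sum does not depend on $N$. So $N$ has the law of the Poisson bridge, $\xi^2+\mathrm{Bin}(n,b)$ with $n=\zeta^2-\xi^2$. Its moments $M_k$ are polynomials of degree $k$ in $(\xi^2,n)$, and
\[
E(X_t^{2k}\mid\xi,\zeta)=M_k,\qquad
E(X_t^{2k+1}\mid\xi,\zeta)=\frac{\rho_1\xi\zeta M_k+\rho_2M_{k+1}}{\zeta+\rho\xi}.
\]
So \eqref{rh} holds for all even $r$.

The pairs $(\pm\sqrt i,\pm\sqrt j)$, $i<j$, have positive probability and lie on no algebraic curve. Therefore \eqref{rh} holds for $r=2k+1$ iff the numerator above vanishes on the line $\zeta=-\rho\xi$. On this line $n=(\rho^2-1)\xi^2$ and $M_1=(1-b+b\rho^2)\xi^2$, and the numerator is $\rho_2$ times
\begin{equation}\label{num}
(1-b+b\rho^2-\rho_1^2)\,\xi^2M_k+(M_{k+1}-M_1M_k).
\end{equation}
The leading part of $M_k$ is $M_1^k$. The last bracket vanishes if $k=0$ or $n=0$. Otherwise it has degree $k$ and leading part $kb(1-b)nM_1^{k-1}$. Thus \eqref{num} vanishes identically iff $g(t)=(1-b)g(s)+bg(u)$ and, in addition, $k=0$ or $g(s)=g(u)$. The three cases follow.
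\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Fix $s<t<u$. By Lemma \ref{matrix}, $C_v^r\in L_r(C_s,C_u)$ for all $v\in[t,u]$. Express these matrices as elements of $L_r(C_t,C_u)$. By (ii), and since $C_t^r$ and $C_u^r$ are among them, their leading parts span all forms of degree $r$. Taking linear combinations, we obtain
\[
\sum_{j=0}^rC_t^j\,A_{kj}(C_u)\in L_r(C_s,C_u),\qquad k=0,\dots,r,
\]
where $A_{kj}(\zeta)-\delta_{k,j}\zeta^{r-j}$ has degree less than $r-j$.

The determinant $D=\det(A_{kj})$ is monic of degree $N=r(r+1)/2$. By Cramer's rule,
\[
C_t^jD(C_u)=R_j(C_s,C_u),\qquad \deg R_j\le N+j,\qquad j\le r.
\]
The same argument on $[s,t]$ gives $\tilde D(C_s)C_t^j=\tilde R_j(C_s,C_u)$ with $\tilde D\neq0$. By (i) and Lemma \ref{matrix}, $\tilde D(\xi)R_j(\xi,\zeta)=D(\zeta)\tilde R_j(\xi,\zeta)$ as polynomials. The factors $\tilde D(\xi)$ and $D(\zeta)$ are coprime. So $R_j=D(\zeta)Q_j$ with $\deg Q_j\le j$.

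The banded matrix $T=C_t^j-Q_j(C_s,C_u)$ satisfies $TD(C_u)=0$. Taking adjoints with respect to $\mu_u$ gives $D(C_u)T^*=0$. Multiplication by a nonzero polynomial is injective, so $T=0$. By Lemma \ref{matrix}, $\mathbf X$ is a $j$-harness for all $j\le r$. Now normalize $\mathbf X$, and apply Theorem \ref{main}(ii) if $r\ge3$ and Theorem \ref{main}(iii) if $r=2$.
\end{proof}

\end{document}
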